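\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,cite}

\newcommand{\nop}{\boldsymbol{n}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Stability of ground states of conic net equations]{Stability of ground states of the conic net equations in discrete $2+1$ dimensional space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conic net equations with spectral parameters have homogeneous ground states, which Sergeev sorted into one statistical mechanics and three field theories. We determine which of them are stable. Among all nondegenerate complex spectral parameters, exponentially growing plane waves are absent exactly when the parameters are the sides of a triangle in the hyperbolic plane, taken with a common sign. Thus the ground states of two of the three field theories are always unstable. In the stable case we prove a nonlinear stability estimate for all times and for positive initial data of any size, with a constant independent of the volume. For a spherical triangle we prove that the full nonlinear energy is convex and that the ground state is its only periodic critical point.
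\end{abstract}

\maketitle

\section*{Introduction}

The angles of a circular, or conic, net obey an integrable system on the cubic lattice \cite{KS}, a form of the discrete Darboux system. This system is the classical limit of the $q$-oscillator solution of the tetrahedron equation \cite{BS}, and it has a variational principle \cite{BMS}. Sergeev \cite{S} studied its extension by three spectral parameters, found the homogeneous solutions (ground states), and sorted them into four regimes by the reality of the action. He interpreted Regime 1 as a statistical mechanics and Regimes 2, 3 and 4 as massless field theories.

Reality of the action does not tell whether a ground state is stable. In \cite{S} the minimum property in Regime 1 is supported by the quadratic approximation and by the absence of bounded plane waves. The field theories are examined through soliton solutions and the long-wave dispersion relation. Later work has treated the quantum evolution operator \cite{S25,S26} and scalar Lagrangians of the Darboux system and of its dispersionless limit \cite{XFP,FPX}.

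The results nearest to the stability question come from dimer theory. The Darboux system has a subtraction-free form, the hexahedron recurrence \cite{KP,BoSch}, and dynamics of this kind preserves a spectral curve \cite{Kor,GK}. Kenyon and Okounkov \cite{KO} showed that, for a fixed period, positive weights with a given curve fill compact tori modulo gauge. They also showed that curves of genus zero minimize the volume under the Ronkin function. This confines each periodic orbit, but it gives no estimate uniform in the period, and hence none on the infinite lattice. We know of no earlier estimate of that kind for this system.

Here we classify the ground states by stability, allowing arbitrary nondegenerate complex spectral parameters. Exactly one family is free of exponentially growing waves: Regime 2 with equal signs of the three parameters (Theorem~\ref{T2}). Our main result is that this family is stable under the full nonlinear evolution (Theorem~\ref{T3}). At every time, the deviation of the fields $k$ from the ground state is bounded by a constant times the deviation of the initial data. The data need not be small, periodic or of soliton type, and the constant does not depend on the volume. The proof constructs a conserved energy with two-sided bounds, an approach suggested by the extremal property found in \cite{KO}. We also prove the minimum property claimed in \cite{S} for Regime 1, and strengthen it to convexity and uniqueness (Theorem~\ref{T1}).

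Sections 1 and 2 recall the equations and put their generating function in a symmetric form. Section 3 deals with Regime 1. Section 4 gives the exact dispersion relation and the linear classification. The nonlinear estimate is proved in Section 5, and Section 6 discusses its sharpness and its limits.

\section{Conic net equations and ground states}

The edge $(\nop-\e_i,\nop)$ of $\mathbb{Z}^3$ carries fields $k_{i,\nop}$ and $a^\pm_{i,\nop}$ with $k^2=1-a^+a^-$. We put $k=-\ii\kappa$, so that $a^+a^-=1+\kappa^2$, and $v=a^+/a^-$. At a node $\nop$, unprimed fields have the index $(i,\nop)$ and primed fields have the index $(i,\nop+\e_i)$. The equations of \cite{S} read
\begin{equation}\label{map}
\begin{aligned}
\kappa_2'\,a_1^{\prime\pm}&=u_1^{\pm1}\big(\kappa_3a_1^\pm+u_2^{\mp1}\kappa_1a_2^\pm a_3^\mp\big),\\
a_2^{\prime\pm}&=a_1^\pm a_3^\pm+u_2^{\mp1}\kappa_1\kappa_3a_2^\pm,\\
\kappa_2'\,a_3^{\prime\pm}&=u_3^{\pm1}\big(\kappa_1a_3^\pm+u_2^{\mp1}\kappa_3a_1^\mp a_2^\pm\big),
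\end{aligned}
\end{equation}
and
\begin{equation}\label{kk}
\kappa_1'\kappa_2'=\kappa_1\kappa_2,\qquad \kappa_2'\kappa_3'=\kappa_2\kappa_3 .
\end{equation}
They define an evolution in the time $t=n_1+n_2+n_3$, with space coordinates $n_1,n_3$.

Throughout, $\{i,j,l\}=\{1,2,3\}$ when the three indices occur together. The letters $c,C$ denote positive constants which depend only on the ground state. The equations are invariant under the \emph{sign symmetry}
\[
(\kappa_i,u_j,u_l)\to(-\kappa_i,-u_j,-u_l),
\]
and under the exchange $a^+\leftrightarrow a^-$ combined with inversion of all $u_i$.

Write $u_i=e^{\ii\phi_i}$ with complex $\phi_i$, and set
\begin{equation}\label{beta}
\beta_0(\phi)=\pi-\frac{\phi_1+\phi_2+\phi_3}{2},\qquad
\beta_i(\phi)=\frac{\phi_j+\phi_l-\phi_i}{2},\qquad s_a=\sin\beta_a\quad(a=0,1,2,3).
\end{equation}
We always assume that the parameters are \emph{nondegenerate}: all $s_a$ and all $\sin\phi_i$ are nonzero. The ground state of \cite{S} is the constant solution
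\begin{equation}\label{ground}
\kappa_2^2=\frac{s_0s_2}{s_1s_3},\quad \kappa_1=\frac{s_3}{s_0}\kappa_2,\quad \kappa_3=\frac{s_1}{s_0}\kappa_2,\quad
a_2^\pm=\frac{s_0\,e^{\mp\ii\beta_2}}{\sin\phi_2}\,a_1^\pm a_3^\pm .
\end{equation}
All its $\kappa_i$ and $a_i^\pm$ are nonzero. The constants $v_1,v_3$ are free; we fix them and mark ground state values by a superscript $0$.

The regimes of \cite{S} are as follows, with $\epsilon_i=\pm1$.
\begin{itemize}
\item Regime 1: the numbers $\epsilon_i\phi_i$ are the sides of a spherical triangle.
\item Regime 2: $u_i=e^{\epsilon_i\ell_i}$, where the $\ell_i$ are the sides of a triangle in the hyperbolic plane.
\item Regime 3: $|u_i|=1$ and $k_i^2>0$.
\item Regime 4: the $u_i$ are real and $u_1u_2u_3<0$.
\end{itemize}

We describe deviations from the ground state by the variables $\rho,\alpha$, defined by
\begin{equation}\label{rho}
\kappa_i=\kappa_i^0\,e^{\sigma_i\rho_i},\qquad v_i=v_i^0\,e^{2\ii\sigma_i\alpha_i},\qquad(\sigma_1,\sigma_2,\sigma_3)=(1,-1,1).
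\end{equation}
The size of a field $f$ on a set of edges is measured by
\begin{equation}\label{size}
\cN(f)=\sum_{i,\nop}\min\big(|f_{i,\nop}|,\,|f_{i,\nop}|^2\big).
\end{equation}
We write $\cN_t(f)$ for the sum over the slice $n_1+n_2+n_3=t$. The sum is finite exactly when $f$ is square summable.

\section{Generating function}

By (\ref{kk}), the difference $\rho_i-\rho_i'$ does not depend on $i$. To each node we attach two four-component vectors $\bx$ and $\bxi$,
\begin{equation}
x_0=\rho_i-\rho_i',\quad x_i=\frac{\rho_i+\rho_i'}{2},\qquad
\xi_0=\frac12\sum_{i=1}^3(\alpha_i+\alpha_i'),\quad \xi_i=\alpha_i-\alpha_i',
\end{equation}
and eight angles
\begin{equation}
\gamma_a^\pm=\beta_a(\phi_1+\xi_1,\phi_2+\xi_2,\phi_3+\xi_3)\pm\xi_0,\qquad a=0,1,2,3.
\end{equation}
Equations (\ref{map}) imply
\begin{equation}\label{angles}
\kappa_i^{2\sigma_i}=\frac{\sin\gamma_j^+\sin\gamma_l^+}{\sin\gamma_0^-\sin\gamma_i^-},\qquad
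(\kappa_i')^{2\sigma_i}=\frac{\sin\gamma_j^-\sin\gamma_l^-}{\sin\gamma_0^+\sin\gamma_i^+}
\end{equation}
whenever the sines are nonzero. This is the $(v,k)$-form of the map from \cite{BMS} and \cite[Section 2]{S}. The variables used in \cite{S} are $\tau_a=e^{-2\ii\gamma_a^+}$ and $\tau_a'=e^{2\ii\gamma_a^-}$.

Let $\Lambda(\gamma)=-\int_0^\gamma\log(2\sin y)\,dy$ be the Lobachevsky function, and put
\[
V(\bxi)=\frac12\sum_{a=0}^3\big(\Lambda(\gamma_a^+)+\Lambda(\gamma_a^-)\big).
\]
Taking logarithms in (\ref{angles}), on the branch through the ground state, we get
\begin{equation}\label{grad}
\bx=\nabla V(0)-\nabla V(\bxi).
\end{equation}
Hence the Legendre transform
\begin{equation}\label{F}
F(\bx)=V(\bxi)+\big(\bx-\nabla V(0)\big)\cdot\bxi
\end{equation}
satisfies
\[
dF=\bxi\cdot d\bx=\sum_i(\alpha_i\,d\rho_i-\alpha_i'\,d\rho_i'),\qquad F(0)=F_0=\sum_a\Lambda(\beta_a).
\]
Thus $F$ is the density $\ii G$ of \cite{S}, up to terms which telescope in the sum over nodes.

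We shall also need the linearized equations. Minus the second differential of $V$ at $\bxi=0$ is $\sum_a\cot\beta_a\,(d\beta_a^2+d\xi_0^2)$. The identities
\begin{gather*}
\cot\beta_i+\cot\beta_j=\frac{\sin\phi_l}{s_is_j},\qquad \cot\beta_0+\cot\beta_l=\frac{\sin\phi_l}{s_0s_l},\\
s_is_j+s_0s_l=\sin\phi_i\sin\phi_j,\qquad s_is_j-s_0s_l=\cos\phi_i\cos\phi_j-\cos\phi_l
\end{gather*}
turn it into $h\,d\xi_0^2+\frac h4\sum_{i,j}H_{ij}\,d\xi_id\xi_j$, where
\begin{equation}
h=\frac{\sin\phi_1\sin\phi_2\sin\phi_3}{s_0s_1s_2s_3},\qquad H_{ii}=1,\qquad
H_{ij}=\frac{\cos\phi_i\cos\phi_j-\cos\phi_l}{\sin\phi_i\sin\phi_j}.
\end{equation}
The linearization of (\ref{grad}) is therefore
\begin{equation}\label{lin}
\rho_i+\rho_i'=\frac h2\sum_jH_{ij}(\alpha_j-\alpha_j'),\qquad
\rho_i-\rho_i'=\frac h2\sum_j(\alpha_j+\alpha_j').
\end{equation}
These six relations are independent, so they define the graph of the linearized map.

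Let $\Gamma$ be the symmetric matrix with $\Gamma_{ii}=1$ and $\Gamma_{ij}=\cos\phi_l$, and let $\Sigma=\diag(\sin\phi_i)$. Then $\Sigma H\Sigma$ is the adjugate of $\Gamma$. Hence $H$ is invertible, and
\begin{equation}\label{Hinv}
H^{-1}=\frac{\Sigma\,\Gamma\,\Sigma}{\det\Gamma},\qquad \det\Gamma=4s_0s_1s_2s_3 .
\end{equation}

\section{Regime 1: convexity of the energy}

In this regime $\rho$ and $\alpha$ are real. By the symmetries of Section 1 we may take the $\phi_i$ themselves to be the sides of a spherical triangle, so that all $\beta_a>0$. Let $\mathcal D\subset\mathbb{R}^4$ be the bounded convex polytope on which all $\gamma_a^\pm>0$. Let $\mathcal O$ be its image under (\ref{grad}). We show below that $\mathcal O$ is the whole domain of the energy density in this regime.

A \emph{configuration} is a real field $\rho$ which obeys (\ref{kk}) and has $\bx_{\nop}\in\mathcal O$ at every node. Its energy is $\mathscr H=\sum_{\nop}F(\bx_{\nop})$.

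\begin{theorem}\label{T1}
The function $F$ has a positive definite Hessian on $\mathcal O$, extends to a convex function on $\mathbb{R}^4$, and satisfies
\begin{equation}\label{coerc}
F(\bx)\ge F_0+c\min(|\bx|,|\bx|^2).
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] On $\mathbb{Z}_N^3$ one has $\mathscr H\ge N^3F_0+c\,\cN(\rho)$, and $\rho=0$ is the only critical configuration.
\item[(b)] In a finite domain with arbitrary Dirichlet data there is at most one critical configuration, and it is the absolute minimum.
\item[(c)] On $\mathbb{Z}^3$, the only configuration which has $\sum(F-F_0)<\infty$ and is critical under finitely supported variations is $\rho=0$.
\end{itemize}
\end{theorem}

The proof uses the concavity of the volume of an ideal tetrahedron \cite{Rivin} and a convex extension of the kind used in \cite{BPS}. The restriction of $V$ to $\xi_0=0$ is known from the geometry of spherical triangles \cite{Luo,FPX}.

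\subsection{The domain}
For every ordering $(a,b,f,g)$ of $(0,1,2,3)$ one has $\gamma_a^++\gamma_b^++\gamma_f^-+\gamma_g^-=\pi$. These six sums correspond to the six ratios in (\ref{angles}).

Take any real angles with nonzero sines for which the six ratios are positive, and reduce each angle modulo $\pi$ to $(0,\pi)$. Positivity says that each sum changes by an even multiple of $\pi$, so it becomes $\pi$ or $3\pi$. For the reduced angles put $d_a=\gamma_a^+-\gamma_a^-\in(-\pi,\pi)$. Each $d_a-d_b$ is a difference of two of the sums and lies in $(-2\pi,2\pi)$, so it vanishes. Thus all $d_a$ are equal, and all six sums are equal.

If the sums equal $\pi$, the reduced angles come from a point of $\mathcal D$. If they equal $3\pi$, the supplementary angles do, and these give the same $\kappa,\kappa'$. In both cases $\bx\in\mathcal O$.

\subsection{Convexity}
Let $A_1,A_2,A_3$ be positive with sum $\pi$. Minus the Hessian of $\sum\Lambda(A_i)$ in the variables $A_1,A_2$ is
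\[
\begin{pmatrix}\cot A_1+\cot A_3&\cot A_3\\ \cot A_3&\cot A_2+\cot A_3\end{pmatrix}.
\]
This matrix has a positive diagonal and determinant $1$, so it is positive definite.

For four positive angles with sum $\pi$, the function $W=\sum_a\Lambda(\gamma_a)$ is the sum of two such functions. Their angles are $(\gamma_0,\gamma_1,\gamma_2+\gamma_3)$ and $(\gamma_2,\gamma_3,\gamma_0+\gamma_1)$, and the extra terms cancel because $\Lambda(\pi-y)=-\Lambda(y)$. So $W$ has a negative definite Hessian. The same then holds on $\mathcal D$ for
\[
2V=W(\gamma_0^+,\gamma_1^+,\gamma_2^-,\gamma_3^-)+W(\gamma_0^-,\gamma_1^-,\gamma_2^+,\gamma_3^+).
\]
It follows that (\ref{grad}) is a diffeomorphism of $\mathcal D$ onto the open set $\mathcal O$, that the Hessian of $F$ is positive definite there, and that
\[
F(\bx)=\max_{\bxi\in\overline{\mathcal D}}\Big[V(\bxi)+\big(\bx-\nabla V(0)\big)\cdot\bxi\Big].
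\]
The right side is convex on all of $\mathbb{R}^4$. Since $\nabla F(0)=0$, the bound (\ref{coerc}) holds near $0$. Convexity along rays gives it everywhere.

\subsection{Critical configurations}
The extended energy is convex on the affine space defined by (\ref{kk}) and the boundary conditions. The map $\rho\mapsto(\bx_{\nop})$ is linear and injective, so the Hessian of $\mathscr H$ is positive definite at every configuration. A critical configuration is therefore the strict global minimum. Together with (\ref{coerc}), this proves (a) and (b).

In case (c), the bound (\ref{coerc}) shows that $\rho$ is square summable. So is $\nabla F(\bx_{\nop})$, since $|\nabla F(\bx)|\le C|\bx|$. After a Fourier transform on $|z_i|=1$, the constraint (\ref{kk}) says that $\hat\rho_i=\hat g\,\pi_i$, where $\pi_i=(1-z_j)(1-z_l)$ and $\hat g$ is square integrable with the weight $\sum|\pi_i|^2$.

Approximating $\hat g$ by trigonometric polynomials approximates $\rho$ in $\ell^2$ by finitely supported variations obeying (\ref{kk}). Criticality then gives $\sum\nabla F(\bx_{\nop})\cdot\bx_{\nop}=0$. By convexity each term is at least $F(\bx_{\nop})-F_0$, so $\rho=0$. This completes the proof of Theorem~\ref{T1}.

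\section{Plane waves and dispersion relation}

The spectral parameters are now arbitrary nondegenerate complex numbers. Substitute
\[
(\rho_{i,\nop},\alpha_{i,\nop})=(\hat\rho_i,\hat\alpha_i)\,z_1^{n_1}z_2^{n_2}z_3^{n_3}
\]
in (\ref{lin}). Since $1+z_i$ and $1-z_i$ never vanish together, $\hat\rho_i$ can be eliminated. A nonzero wave exists exactly when
\begin{equation}\label{D}
D(z)=\det\big[(1+z_i)(1+z_j)-H_{ij}(1-z_i)(1-z_j)\big]_{i,j=1}^3=0.
\end{equation}
In terms of $w_i=(1+z_i)/(1-z_i)$, the matrix $Q=-H^{-1}$ and the form $Q(w)=w^TQw$, we have
\begin{equation}\label{DQ}
D(z)=-\det H\;\big(1+Q(w)\big)\prod_i(1-z_i)^2 .
\end{equation}
For $z_i=e^{\ii p_i}$ the dispersion relation is thus a quadric in the cotangents:
\begin{equation}\label{disp}
4s_0s_1s_2s_3+\sum_i\sin^2\!\phi_i\cot^2\frac{p_i}2+2\sum_{i<j}\sin\phi_i\sin\phi_j\cos\phi_l\cot\frac{p_i}2\cot\frac{p_j}2=0 .
\end{equation}
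This relation is implicit in the quadratic action of \cite{S}. For small $p$ it reduces to the quartic cone studied there.

A wave is bounded in space exactly when $|z_1|=|z_2|=|z_3|$. The common modulus is then its growth factor per unit of time. We call the ground state \emph{spectrally stable} if $D$ has no zero with $|z_1|=|z_2|=|z_3|>1$.

\begin{theorem}\label{T2}
The ground state is spectrally stable if and only if, up to the sign symmetry,
\begin{equation}\label{stable}
u_i=e^{\epsilon\ell_i},\qquad 0<\ell_i<\ell_j+\ell_l\qquad(i=1,2,3),
\end{equation}
with a common sign $\epsilon=\pm1$. In particular, all ground states of Regimes 3 and 4 are unstable, and so are those of Regime 2 with unequal signs.
\end{theorem}

The two steps of the proof are standard in the theory of polynomials without zeros in a polydisc or in a product of half-planes \cite{Rudin,COSW}. We give both in full.

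\subsection{Reduction to half-planes}
Since $1-H_{ij}=2s_0s_l/(\sin\phi_i\sin\phi_j)$, we have $D(0)=2\prod_{i<j}(1-H_{ij})\ne0$. Also $D(z)=(z_1z_2z_3)^2D(z_1^{-1},z_2^{-1},z_3^{-1})$. So stability means that $D$ has no zeros on the tori $|z_1|=|z_2|=|z_3|=r$ with $0\le r<1$.

This implies that $D$ has no zeros in the open unit polydisc. Given a point $z$ there, choose $r$ with $\max|z_i|<r<1$, and automorphisms $b_i$ of the unit disc with $rb_i(0)=z_i$. For $0\le r'\le r$ the function
\[
\zeta\mapsto D\big(r'b_1(\zeta),r'b_2(\zeta),r'b_3(\zeta)\big)
\]
does not vanish on $|\zeta|=1$. The number of its zeros in the disc is therefore independent of $r'$, and it is zero for $r'=0$. Hence $D(z)\neq0$.

By (\ref{DQ}), stability is thus equivalent to
\begin{equation}\label{hp}
Q(w)\ne-1\quad\text{on}\quad\Omega=\{w:\ \operatorname{Re}w_i>0,\ i=1,2,3\}.
\end{equation}

\subsection{The hyperbolic triangle}
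Assume (\ref{hp}). Since $\Omega$ is a cone, $Q$ omits all negative values on it. By the open mapping theorem it omits $0$ as well. If $x$ is a positive vector, then $e^{\ii\gamma}x\in\Omega$ for $|\gamma|<\pi/2$, and $Q(e^{\ii\gamma}x)=e^{2\ii\gamma}Q(x)$. This forces $Q(x)>0$. In particular, the matrix $Q$ is real.

If $y$ is real and $x^TQy=0$, then $Q(x+\ii ry)=Q(x)-r^2Q(y)$ for all real $r$, which forces $Q(y)\le0$. Thus $Q$ has signature $(+,-,-)$, and the positive octant lies in one half of its time-like cone. By (\ref{Hinv}), $Q_{ii}\ne0$, so the three basis vectors lie in that half too. They are the vertices of a nondegenerate triangle in the hyperbolic plane. Its sides are given by $Q_{ij}=\sqrt{Q_{ii}Q_{jj}}\cosh\ell_l$.

On the other hand, (\ref{Hinv}) gives
\[
\frac{Q_{ij}^2}{Q_{ii}Q_{jj}}=\cos^2\phi_l,\qquad
\frac{Q_{12}Q_{13}Q_{23}}{Q_{11}Q_{22}Q_{33}}=\cos\phi_1\cos\phi_2\cos\phi_3 .
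\]
So $\cos\phi_l=\pm\cosh\ell_l$, with an even number of minus signs. The sign symmetry leaves $Q$ unchanged, and after applying it we have $u_l=e^{\epsilon_l\ell_l}$. Then
\[
0<\frac{Q_{ij}}{Q_{ii}}=\epsilon_i\epsilon_j\,\frac{\sinh\ell_j\cosh\ell_l}{\sinh\ell_i},
\]
so the three signs agree.

Conversely, assume (\ref{stable}). Then $\Gamma$ is the Gram matrix of three independent future time-like unit vectors, and $\det\Gamma>0$. By (\ref{Hinv}), $Q_{ij}=\sinh\ell_i\sinh\ell_j\,\Gamma_{ij}/\det\Gamma$. So $Q$ is Lorentzian, and it is positive on the positive octant. If $x+\ii y\in\Omega$ and $Q(x+\ii y)$ is real, then $x^TQy=0$. Hence $Q(y)\le0$ and $Q(x+\ii y)=Q(x)-Q(y)>0$. This gives (\ref{hp}) and proves Theorem~\ref{T2}.

\section{Regime 2: nonlinear stability}

Assume (\ref{stable}), and call a field \emph{positive} if all $\kappa$ and all $a^\pm$ are positive. The ground state (\ref{ground}) can be chosen positive, and we choose it so. For positive incoming fields, (\ref{map}) gives
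\[
\kappa_2'^{\,2}=a_2^{\prime+}a_2^{\prime-}-1\ge(1+\kappa_1^2)(1+\kappa_3^2)-1>0 .
\]
With the positive root, all outgoing fields are positive. Thus positive initial data have a unique positive solution for all $t\ge0$. The variables $\rho$ and $\ii\alpha$ are unrestricted real coordinates on positive fields.

\begin{theorem}\label{T3}
Assume (\ref{stable}). There is a constant $C$, depending only on the ground state, such that every positive solution satisfies
\begin{equation}\label{main}
\cN_t(\rho)\le C\,\big(\cN_0(\rho)+\cN_0(\alpha)\big)\qquad\text{for all }t\ge0 .
\end{equation}
This holds with the same $C$ on the infinite plane and on every torus $n_1,n_3\in\mathbb{Z}_N$.
\end{theorem}

It is enough to treat tori with large $N$. An $N$-periodic field is also periodic with any multiple of $N$, and passing to a covering torus multiplies both sides of (\ref{main}) by the same factor. On the plane, a finite part of the sum $\cN_t(\rho)$ depends on finitely many initial values. We replace all other initial values by the ground state, place the result on a large torus, and apply the periodic estimate.

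We use the torus with periods $N(\e_1-\e_3)$ and $N(\e_1-2\e_2+\e_3)$. It covers the torus of the theorem twice and has $2N^2$ nodes in each slice. On it we construct a conserved quantity $\cE$ such that, on every slice,
\begin{equation}\label{two}
c\,\cN(\rho)\le\cE\le C\big(\cN(\rho)+\cN(\alpha)\big),
\end{equation}
with constants independent of $N$. This implies (\ref{main}).

\subsection{Monodromy matrix}
Choose positive $\lambda_i,\mu_i$ with $u_1=\lambda_3/\lambda_2$, $u_2=1/(\lambda_1\mu_3)$ and $u_3=\mu_1/\mu_2$. Put
\[
L_i=\begin{pmatrix}a_i^+&\lambda_i\kappa_i\\ \mu_i\kappa_i&\lambda_i\mu_ia_i^-\end{pmatrix},\qquad\det L_i=\lambda_i\mu_i .
\]
The map satisfies the local Yang--Baxter equation \cite{BS,BMS}, which we use in the form
\begin{equation}\label{lybe}
S:=(L_1\oplus1)(1\oplus L_2)(L_3\oplus1)=(1\oplus L_3')(L_2'\oplus1)(1\oplus L_1').
\end{equation}
The first row and column of (\ref{lybe}) are (\ref{kk}) and the equations (\ref{map}) with upper signs. The entries $(2,3)$, $(3,2)$ and $(3,3)$, multiplied by $\kappa_2'^{\,2}$, become identities on substituting (\ref{map}) and (\ref{kk}). The entry $(2,2)$, whose cofactor is positive, then follows from the equality of determinants. All nine entries of $S$ are positive.

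Give a node the row $r=n_1-n_3\in\mathbb{Z}_{2N}$ and the position $j=n_1-n_2+n_3\in\mathbb{Z}_{4N}$. At time $t$, row $r$ has $N$ nodes, at the positions $j\equiv2r-t\pmod4$. Let $\sL_{i,r}$ be the operator on $\mathbb{C}^{4N}$ which has one block $L_{i,\nop}$ for each node of the row and is the identity elsewhere. The block acts on the coordinates $(j-1,j)$ if $i=1,3$, and on $(j,j+1)$ if $i=2$.

The steps $\e_1,\e_2,\e_3$ change $(r,j)$ by $(1,1)$, $(0,-1)$ and $(-1,1)$. So, with primes denoting time $t+1$, equation (\ref{lybe}) becomes
\[
T_r:=\sL_{1,r}\sL_{2,r}\sL_{3,r}=\sL'_{3,r-1}\sL'_{2,r}\sL'_{1,r+1}.
\]
The operators $\sL'_{1,r+1}$ and $\sL'_{3,r}$ act on disjoint coordinates and commute. Hence $T_r=K_rT_r'K_{r+1}^{-1}$, where $K_r=\sL'_{3,r-1}(\sL'_{1,r})^{-1}$. It follows that the spectrum of
\[
\sT=T_0T_1\cdots T_{2N-1}
\]
is conserved. The spectrum is also invariant under lattice translations, which rotate the factors cyclically and shift the coordinates. Let $Z_m$ be the product of the $m$ largest moduli of eigenvalues of $\sT$, that is, the spectral radius of $\wedge^m\sT$.

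Let $\Pi$ be the cyclic shift of coordinates by two, and put $U_r=\Pi^{-r}T_r\Pi^{r+1}$. Then $\sT=U_0\cdots U_{2N-1}$. After a common shift of the labels,
\begin{equation}\label{Ur}
U_r=\Big(\bigoplus_{\nop\in\text{row }r}(S_{\nop}\oplus1)\Big)\Pi .
\end{equation}

\subsection{Spectrum at the ground state}
At the ground state all $U_r$ equal one operator $U$. A unitary Fourier transform splits it into the $4\times4$ blocks
\[
\hat U(p)=\begin{pmatrix}
S_{13}&0&e^{\ii p}S_{11}&e^{\ii p}S_{12}\\
S_{23}&0&e^{\ii p}S_{21}&e^{\ii p}S_{22}\\
S_{33}&0&e^{\ii p}S_{31}&e^{\ii p}S_{32}\\
0&1&0&0\end{pmatrix},\qquad p\in\tfrac{2\pi}{N}\mathbb{Z}\cap(-\pi,\pi].
\]
Let $p$ vary continuously for the moment. The matrix $\hat U(0)$ is nonnegative and primitive, so it has a simple dominant eigenvalue $\nu(0)>0$.

For $p\ne0$ the spectral radius of $\hat U(p)$ is smaller than $\nu(0)$. Indeed, by Wielandt's theorem \cite[Theorem 8.4.5]{HJ}, equality would make $\hat U(p)$ a unimodular multiple of a diagonal conjugate of $\hat U(0)$. This is impossible, because the diagonal entries $S_{13}$ and $e^{\ii p}S_{31}$ have different arguments.

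We can now fix $p_*\in(0,\pi)$ with the following properties.
\begin{itemize}
\item[(i)] For $|p|\le p_*$ the dominant eigenvalue $\nu(p)$ is simple and analytic, and its spectral projector is bounded.
\item[(ii)] The modulus $|\nu(p)|$ is even, and it strictly decreases on $[0,p_*]$. This holds because $|\nu|^2$ is real analytic with a strict maximum at $0$.
\item[(iii)] If $a_i^+$ is varied with the other entries of $L_i$ fixed, then $\partial\log|\nu(p)|/\partial\log a_i^+\ge c_1>0$ for $|p|\le p_*$. At $p=0$ this follows from the positivity of the Perron vectors, and it extends by continuity.
\end{itemize}
By compactness, all eigenvalues other than those in (i) have modulus at most some $\nu_*<\nu(0)$. Choose $p_0\in(0,p_*)$ with $|\nu(p_0)|>\nu_*$, and put $\theta=|\nu(p_0)|^2$. One more smallness condition on $p_0$, independent of $N$, is imposed in Section~\ref{lower}.

In each block, split off $\nu(p)$ by its projector if $|p|\le p_*$. Bring the rest to triangular form by a unitary matrix, and conjugate it by $\diag(1,\varepsilon,\varepsilon^2,\dots)$ so as to shrink the off-diagonal entries. For a fixed small $\varepsilon$, the rest then has norm at most $\sqrt\theta$.

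We obtain an operator $g$ on $\mathbb{C}^{4N}$ with $\|g\|,\|g^{-1}\|\le C$ such that the eigenvalues of
\[
X^0=(gUg^{-1})^*(gUg^{-1})
\]
which exceed $\theta$ are exactly the numbers $|\nu(p)|^2$ with $p\in\frac{2\pi}N\mathbb{Z}$ and $|p|<p_0$. We list them as
\begin{equation}\label{y}
y_1>y_2=y_3>\dots>y_{J-1}=y_J>\theta,\qquad J\le1+Np_0/\pi .
\end{equation}
They are also the $J$ largest squared moduli of eigenvalues of $U$. Thus $(Z_m^0)^2=(y_1\cdots y_m)^{2N}$ for $m\le J$. For odd $m\le J$ there is a gap after the $m$-th modulus. The leading eigenvalue of $\wedge^m\sT$ is then simple and dominant at the ground state, so $Z_m$ is smooth near it.

\subsection{The conserved energy}
Put
\[
\omega_m=2y_m(y_m-\theta)\quad(m\le J),\qquad\omega_{J+1}=0,\qquad\eta_m=\omega_m-\omega_{m+1}\ge0 .
\]
By (\ref{y}), $\eta_m=0$ for even $m$. Moreover,
\begin{equation}\label{eta}
\sum_m\eta_m=\omega_1\le C,\qquad\sum_m m\,\eta_m=\sum_m\omega_m\ge cN,
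\end{equation}
where the last bound comes from the momenta $|p|\le p_0/2$. Define
\begin{equation}\label{E}
\Phi=2\sum_{m\le J}\eta_m\log Z_m,\qquad\cE=\Phi-\Phi^0-\Phi^{(1)}.
\end{equation}
Here $\Phi^{(1)}$ is the linear term of the Taylor expansion of $\Phi$ in $(\rho,\alpha)$ at the ground state.

The function $\Phi$ is conserved. We claim that $\Phi^{(1)}$ is also conserved by the \emph{nonlinear} evolution. By translation invariance,
\[
\Phi^{(1)}=\sum_{\nop}\sum_i(A_i\rho_{i,\nop}+B_i\alpha_{i,\nop})
\]
with constant $A_i,B_i$. On spatially constant fields the evolution is the six-dimensional map (\ref{map}). It preserves $\Phi$, so the covector $(A,B)$ is fixed by its linearization.

By (\ref{lin}), the fixed vectors of the linearization are those with $\rho=0$ and $\alpha_1+\alpha_2+\alpha_3=0$. They form a space of dimension two. The space of fixed covectors therefore has dimension two as well, and by (\ref{kk}) it is spanned by $\rho_1-\rho_2$ and $\rho_3-\rho_2$. The sums of these two expressions over a slice are exactly conserved, again by (\ref{kk}). This proves the claim, and so $\cE$ is conserved.

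\subsection{Lower bound}\label{lower}
Let $m\le J$ be odd, and label the standard basis of $\wedge^m\mathbb{C}^{4N}$ by sets of $m$ occupied coordinates. The nonzero matrix elements of the exterior power of one block $L$ are the six-vertex weights
\[
1,\qquad a^+,\quad\lambda\kappa,\quad\mu\kappa,\quad\lambda\mu a^-,\qquad\det L ,
\]
according to whether none, one or both of its coordinates are occupied. A block on the coordinates $(4N,1)$ brings in only the sign $(-1)^{m-1}=1$.

Regard all these weights $w$, for all blocks, as independent positive variables. Then $Z_m$ is the spectral radius of a product of nonnegative matrices, and $\log Z_m$ is convex in the variables $\log w$ \cite{Kingman}. Indeed, it is the limit of $n^{-1}\log$ of the sum of the entries of the $n$-th power, and that sum is a polynomial in $w$ with nonnegative coefficients.

Also $Z_m$ is nondecreasing in each weight, and homogeneous of degree one in the six weights of each block. Hence the ground state derivatives $P_m(w)=\partial\log Z_m/\partial\log w$ lie in $[0,1]$, and
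\begin{equation}\label{lip}
|\log Z_m(w)-\log Z_m(\tilde w)|\le\sum_{\text{blocks}}\max|\log w-\log\tilde w| .
\end{equation}
The numbers $P_m(w)$ are the same for all blocks of one type $i$.

We need a lower bound for $P_m(a^+)$. Vary $a_i^+$ in all $2N^2$ blocks of type $i$, keeping the other entries of $L_i$ fixed. The weight $\det L$ then varies too, with $\partial\log\det L/\partial\log a^+=a^+a^-$. For such a variation $\log Z_m=2N\sum_p\log|\nu(p)|$, summed over the $m$ momenta nearest to $0$. So (iii) gives
\begin{equation}\label{P1}
P_m(a^+)+(a^+a^-)^0\,P_m(\det L)\ge c_1\,m/N .
\end{equation}

To bound the second term, rotate the product $\sT$ cyclically so that the block in question is its first factor. At the ground state this conjugates $U^{2N}$ by at most two blocks of the same node. Let $\mathcal P$ be the spectral projector of the rotated matrix for its $m$ leading eigenvalues. By (i) and Fourier inversion, the entries of $\mathcal P$ are $O(m/N)$, with a constant independent of $p_0$.

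Multiplying the weight $\det L$ by $1+\varepsilon$ multiplies the rotated exterior power by $1+\varepsilon\chi$. Here $\chi$ projects onto the states in which both coordinates of the block are occupied. Therefore $P_m(\det L)=\tr(\chi\wedge^m\mathcal P)$. Since $\mathcal P$ is a projector of rank $m$, every diagonal matrix $\Delta$ satisfies
\[
\tr\wedge^m\big((1+\Delta)\mathcal P\big)=\det(1+\Delta\mathcal P).
\]
Take $\Delta$ supported on the two coordinates and compare the bilinear terms. This shows that $P_m(\det L)$ is a principal $2\times2$ minor of $\mathcal P$. Hence $P_m(\det L)\le C_1(m/N)^2$, with $C_1$ independent of $p_0$.

Now $m/N\le p_0/\pi+1/N$. We fix $p_0$ so small, and take $N$ so large, that (\ref{P1}) gives $P_m(a^+)\ge c_1m/(2N)$. By (\ref{eta}),
\begin{equation}\label{P2}
\sum_m\eta_mP_m(a^+)\ge c .
\end{equation}

Return to the weights of a positive field. All $\log(w/w^0)$ are linear in $(\rho,\alpha)$, except for
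\[
\log\frac{a_i^\pm}{(a_i^\pm)^0}=\frac12\log\frac{1+(\kappa_i^0)^2e^{2\sigma_i\rho_i}}{1+(\kappa_i^0)^2}\pm\ii\sigma_i\alpha_i=\text{linear part}+R_i(\rho_i).
\]
The remainder $R_i$ has a positive second derivative, and $R_i(0)=R_i'(0)=0$. So $R_i(\rho)\ge c\min(|\rho|,\rho^2)$.

Convexity gives $\log(Z_m/Z_m^0)\ge\sum_wP_m(w)\log(w/w^0)$. Multiply this by $2\eta_m$ and sum over $m$. By the chain rule the linear parts add up to $\Phi^{(1)}$, and (\ref{P2}) yields
\[
\cE\ge2\sum_{i,\nop}\Big(\sum_m\eta_mP_m(a_i^+)\Big)R_i(\rho_{i,\nop})\ge c\,\cN(\rho).
\]

\subsection{Upper bound}
Put $X_r=(gU_rg^{-1})^*(gU_rg^{-1})$, with eigenvalues $y_1(X_r)\ge y_2(X_r)\ge\cdots>0$. The spectral radius is at most the norm, so
\[
Z_m^2\le\prod_r\big\|{\wedge^m}(gU_rg^{-1})\big\|^2=\prod_r y_1(X_r)\cdots y_m(X_r).
\]
By the choice of $g$, this is an equality at the ground state for $m\le J$.

The function $f(y)=(y-\theta)_+^2$ is nonnegative and convex in $\log y$. Its derivative with respect to $\log y$ at $y_m$ is $\omega_m$. Summation by parts therefore gives
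\begin{equation}\label{up1}
\Phi-\Phi^0\le\sum_r\sum_{m\le J}\omega_m\log\frac{y_m(X_r)}{y_m}\le\sum_r\big(\tr f(X_r)-\tr f(X^0)\big).
\end{equation}
For Hermitian $X$, the number $\tr f(X)$ is the squared Hilbert--Schmidt distance from $X$ to the set of Hermitian matrices $\le\theta$. With $Y=(X^0-\theta)_+$, this set contains $X^0-Y$. Hence
\begin{equation}\label{up2}
\tr f(X_r)-\tr f(X^0)\le2\tr\big(Y(X_r-X^0)\big)+\|X_r-X^0\|_{HS}^2 .
\end{equation}

Suppose first that all $|\rho|,|\alpha|\le1$. Let $\cN^{(r)}$ be the sum of $|\rho|^2+|\alpha|^2$ over row $r$. By (\ref{Ur}), the matrix $(U_r-U)\Pi^{-1}$ is block diagonal, and each block is a smooth function of the fields at one node. So $\|U_r\|\le C$ and $\|U_r-U\|_{HS}^2\le C\cN^{(r)}$. Also, $U_r-U$ differs from its linear part by a matrix of trace norm at most $C\cN^{(r)}$. Since $g^{\pm1}$ are bounded, the last two statements hold for $X_r-X^0$ as well.

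As $\|Y\|\le C$, the bounds (\ref{up1}) and (\ref{up2}) give
\[
\Phi-\Phi^0\le(\text{a linear form in }\rho,\alpha)+C\big(\cN(\rho)+\cN(\alpha)\big).
\]
Applying this to $\pm\varepsilon(\rho,\alpha)$ with $\varepsilon\to0$ shows that the linear form is $\Phi^{(1)}$. This is the upper bound in (\ref{two}) for such fields.

For a general positive field, replace by zero every coordinate $\rho_{i,\nop}$ or $\alpha_{i,\nop}$ of modulus greater than $1$. The logarithms of the weights are globally Lipschitz in these coordinates. By (\ref{lip}) and (\ref{eta}), both $\Phi$ and $\Phi^{(1)}$ change by at most $C$ times the sum of the moduli removed. That sum is at most $\cN(\rho)+\cN(\alpha)$. This proves (\ref{two}) and Theorem~\ref{T3}.

\subsection{Consequences}
For square summable data of any size, all $\kappa_{i,\nop}$ stay in a fixed compact subset of $(0,\infty)$ for all time. For periodic data with $|\rho|,|\alpha|\le\varepsilon$ everywhere, the spatial mean of $\min(|\rho|,\rho^2)$ never exceeds $C\varepsilon^2$, whatever the period.

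If the initial data have a sufficiently small $\ell^2$ norm $\varepsilon$, then (\ref{main}) gives $\|\rho(t)\|_{\ell^2}\le C\varepsilon$. The same bound then holds for $\bxi$, so all the local variables $\tau_a,\tau_a'$ of \cite{S} are controlled too. To see this, note that (\ref{grad}) has an invertible differential at $0$, so $|\bxi|\le C|\bx|$ on a small ball of vectors $\bxi$. Scale the data continuously from zero to their given value. At every node $|\bx|\le C\varepsilon$ throughout, so $\bxi$ cannot reach the boundary of that ball.

\section{Discussion: sharpness and open questions}

Condition (\ref{stable}) is necessary for (\ref{main}), up to the sign symmetry, even for small data. If it fails, Theorem~\ref{T2} gives a growing wave. By continuity of the roots of $D$, there is such a wave with rational spatial momenta, and hence one on some torus. It has $\hat\rho\neq0$ by (\ref{lin}), since $H$ is invertible and all $z_i\ne1$. But an estimate (\ref{main}) for small data passes to the linearized equations, on letting the amplitude tend to zero at fixed $t$. This is a contradiction. Restricting to a real form of the phase space does not help, because its tangent space spans the complex one.

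The observation in \cite{S} that the symmetric long-wave quartic has only two real roots in Regimes 3 and 4 is a trace of this instability. Reversing the $i$-th lattice axis acts on (\ref{disp}) as $u_i\to u_i^{-1}$. So Regimes 3 and 4 are unstable for every choice of time $\pm n_1\pm n_2\pm n_3$, while Regime 2 is spectrally stable for the time $\sum\epsilon_in_i$.

The phases $\alpha$ cannot be added to the left side of (\ref{main}). Take the ground state for the parameters $(u_1/\zeta,\zeta u_2,u_3)$, with real $\zeta\neq1$ close to $1$. Multiply $a_1^\pm$ by $\zeta^{\pm t}$ and $a_2^\pm$ by $\zeta^{\pm(t-1)}$. The result solves (\ref{map}) for $(u_1,u_2,u_3)$ on any torus. It starts close to the ground state, and its phases grow linearly in $t$.

We have proved boundedness, not decay. Whether a localized perturbation disperses remains open, as does the behaviour of $C$ when the triangle degenerates. Theorem~\ref{T1} concerns the branch of the multivalued generating function which passes through the ground state; it does not classify solutions whose phases wind or lie on other branches. Finally, all our results are classical, and we make no claim about the quantum models.

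\begin{thebibliography}{99}

\bibitem{BMS} V.~V. Bazhanov, V.~V. Mangazeev and S.~M. Sergeev, \emph{Quantum geometry of 3-dimensional lattices}, J. Stat. Mech. (2008), arXiv:0801.0129.

\bibitem{BS} V.~V. Bazhanov and S.~M. Sergeev, \emph{Zamolodchikov's tetrahedron equation and hidden structure of quantum groups}, J. Phys. A \textbf{39} (2006), 3295--3310.

\bibitem{BPS} A.~I. Bobenko, U.~Pinkall and B.~Springborn, \emph{Discrete conformal maps and ideal hyperbolic polyhedra}, arXiv:1005.2698.

\bibitem{BoSch} A.~I. Bobenko and W.~K. Schief, \emph{Discrete line complexes and integrable evolution of minors}, arXiv:1410.5794.

\bibitem{COSW} Y.-B. Choe, J.~G. Oxley, A.~D. Sokal and D.~G. Wagner, \emph{Homogeneous multivariate polynomials with the half-plane property}, Adv. Appl. Math. \textbf{32} (2004), 88--187.

\bibitem{FPX} E.~V. Ferapontov, M.~V. Pavlov and L.~Xue, \emph{Second-order integrable Lagrangians and WDVV equations}, arXiv:2007.03768.

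\bibitem{GK} A.~B. Goncharov and R.~Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 747--813.

\bibitem{HJ} R.~A. Horn and C.~R. Johnson, \emph{Matrix analysis}, Cambridge University Press, 1985.

\bibitem{KO} R.~Kenyon and A.~Okounkov, \emph{Planar dimers and Harnack curves}, Duke Math. J. \textbf{131} (2006), 499--524, arXiv:math/0311062.

\bibitem{KP} R.~Kenyon and R.~Pemantle, \emph{Double-dimers, the Ising model and the hexahedron recurrence}, arXiv:1308.2998.

\bibitem{Kingman} J.~F.~C. Kingman, \emph{A convexity property of positive matrices}, Quart. J. Math. \textbf{12} (1961), 283--284.

\bibitem{KS} B.~G. Konopelchenko and W.~K. Schief, \emph{Three-dimensional integrable lattices in Euclidean spaces: conjugacy and orthogonality}, Proc. R. Soc. Lond. A \textbf{454} (1998), 3075--3104.

\bibitem{Kor} I.~G. Korepanov, \emph{Algebraic integrable dynamical systems, $2+1$ dimensional models on wholly discrete space-time, and inhomogeneous models on 2-dimensional statistical physics}, arXiv:solv-int/9506003.

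\bibitem{Luo} F.~Luo, \emph{Rigidity of polyhedral surfaces}, arXiv:math/0612714.

\bibitem{Rivin} I.~Rivin, \emph{Euclidean structures on simplicial surfaces and hyperbolic volume}, Ann. of Math. \textbf{139} (1994), 553--580.

\bibitem{Rudin} W.~Rudin, \emph{Function theory in polydiscs}, Benjamin, New York, 1969.

\bibitem{S} S.~M. Sergeev, \emph{Classical integrable field theories in discrete $2+1$ dimensional space-time}, J. Phys. A \textbf{42} (2009), no.~29, arXiv:0902.4265.

\bibitem{S25} S.~M. Sergeev, \emph{On spectral equations for an evolution operator of a $q$-oscillator lattice}, arXiv:2512.24043.

\bibitem{S26} S.~M. Sergeev, \emph{Exactly integrable field theory in $(2+1)$-dimensional space-time: the spectral equations}, arXiv:2611.11182.

\bibitem{XFP} L.~Xue, E.~V. Ferapontov and M.~V. Pavlov, \emph{Lagrangian formulation of the Darboux system}, arXiv:2603.05211.

\end{thebibliography}

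\end{document}
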